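\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Kc}{{\mathcal K}}
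\newcommand{\Sc}{{\mathcal S}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\hg}{{\mathfrak h}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\sg}{{\mathfrak s}}

\title[An inductive proof of solvability]{An inductive proof of solvability
for the $C^*$-algebras of completely solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{completely solvable Lie group; solvable $C^*$-algebra; crossed product}
\subjclass[2020]{Primary 22E27; Secondary 22D25, 46L05, 46L55}

\begin{document}

\parskip=5pt

\begin{abstract}
We give a short proof of a theorem of I.~Belti\c t\u a and D.~Belti\c t\u a:
if $G$ is a completely solvable Lie group, then every subquotient of $C^*(G)$
whose spectrum $\Gamma$ lies in an ultrafine layer is isomorphic to
$\Cc_0(\Gamma,\Kc(\Hc))$, and consequently $C^*(G)$ is solvable.
The proof is an induction on $\dim G$, in which each step uses either a system of
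matrix units or the Stone--von Neumann theorem.
Continuity of the trace is obtained as a consequence, and no continuous field of
Hilbert spaces has to be constructed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following two notions.
\begin{enumerate}[1.]
\item A connected, simply connected Lie group $G$ is \emph{completely solvable}
if its Lie algebra has a flag of ideals
\begin{equation}\label{JH}
\{0\}=\gg_0\subseteq\gg_1\subseteq\cdots\subseteq\gg_m=\gg,\qquad \dim\gg_j=j.
\end{equation}
\item A $C^*$-algebra is \emph{solvable} (cf.\ \cite{Dy78}) if it has a finite
composition series in which every quotient has the form $\Cc_0(\Gamma,\Kc(\Hc))$,
with $\Gamma$ a locally compact Hausdorff space and $\Kc(\Hc)$ the compact
operators on a separable Hilbert space.
\end{enumerate}
I.~Belti\c t\u a and D.~Belti\c t\u a proved that $C^*(G)$ is solvable whenever
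$G$ is completely solvable. More precisely, they showed that every subquotient
lying over an ultrafine layer of $\widehat G$ has the above form
\cite[Th.~4.10 and Cor.~4.11]{BB25}. Nilpotent groups had been treated in
\cite{BBL17}. Our aim is a simpler proof of both statements
(Theorem~\ref{main} and Corollary~\ref{solv}).

The argument of \cite{BB25} starts from three earlier results: Currey's theorem
that these subquotients have continuous trace \cite{Cu92b}, the cross-sections of
\cite{CuPn89} and \cite{Cu92a}, and the continuous selections of polarizations of
\cite{BB24}. It builds a continuous field of Hilbert spaces from a continuous
choice of Haar measures. The subquotient is then identified by means of the
Pedersen ideal and the noncommutative Stone--Weierstrass theorem, and the field is
trivialized using dimension theory and a theorem of Dixmier and Douady.

None of these results is assumed here. We write $C^*(G)=C^*(N)\rtimes\RR$, where
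$N=\exp\gg_{m-1}$, and observe that the form $\Cc_0(\Gamma,\Kc(\Hc))$ itself passes
from $N$ to $G$. Over a given layer, either all the representations remain
irreducible on~$N$, or all of them are induced from~$N$. In the first case the
constant matrix units split off a factor $\Kc(\Hc)$, and the other factor is forced
to be commutative. In the second case $\RR$ acts by translations, and the
Stone--von Neumann theorem applies. Besides basic facts on $C^*$-algebras and
crossed products, we only use the classical fact that the Kirillov--Bernat map
$\gg^*/G\to\widehat G$ is a continuous bijection. The much deeper continuity of its
inverse \cite{LeLu94} is not needed.

The individual tools have known origins. The closest earlier work on the operator
algebraic side is that of Raeburn and Rosenberg \cite{RaRo88}, who studied crossed
products of continuous-trace algebras by actions with one orbit type, with
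exponential Lie groups among their motivations; see also \cite{PhRa84} for actions
that fix the spectrum. Lemma~\ref{corner} is the usual matrix unit argument, and
Lemma~\ref{transl} is an easy case of the theory of induced systems
(cf.\ \cite{Gr77} and \cite{Ech90}). Proposition~\ref{normal} is a weak form of the
cross-section theorem of Currey and Penney \cite{CuPn89}, and the idea of
normalizing one coordinate at a time goes back to Puk\'anszky \cite{Pu68}. We prove
all three in full. Our contribution is the induction that combines them.

Section~\ref{Sect_prel} contains the two $C^*$-algebraic lemmas and the facts we
need from the orbit method. In Section~\ref{Sect_normal} we bring coadjoint orbits
to a normal form. The induction is carried out in Section~\ref{Sect_main}.

\subsection*{General notation}
Throughout, $G$ is completely solvable and the flag \eqref{JH} is fixed. We choose
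$Z_j\in\gg_j\setminus\gg_{j-1}$ and denote the dual basis by $Z_1^*,\dots,Z_m^*$.
The roots $\lambda_j\in\gg^*$ are defined by
$[y,Z_j]\in\lambda_j(y)Z_j+\gg_{j-1}$, so $\lambda_j$ vanishes on
$[\gg,\gg]+\gg_{j-1}$. The coadjoint action is written
$g\xi:=\xi\circ\Ad(g^{-1})$, and $\gg(\xi)$ is the Lie algebra of the stabilizer
of~$\xi$.

Representations of a $C^*$-algebra $\Ac$ are tacitly extended to its multiplier
algebra $M(\Ac)$. The ideal corresponding to an open set $U\subseteq\widehat\Ac$ is
denoted by $\Jc_U$. A subquotient $\Jc_U/\Jc_V$ is determined, up to canonical
isomorphism, by its spectrum, the locally closed set $U\setminus V$. The subquotient
of $\Cc_0(\Gamma,\Kc(\Hc))$ with spectrum $X\subseteq\Gamma$ is
$\Cc_0(X,\Kc(\Hc))$. We refer to \cite{Di64} for $C^*$-algebras and to \cite{Wi07}
for crossed products.

\section{Preliminaries}\label{Sect_prel}

\subsection{Two criteria for triviality}
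In this subsection $\Hc\ne\{0\}$ is a separable Hilbert space and $p\in\Kc(\Hc)$ is
a projection of rank one.

\begin{lemma}\label{corner}
Let $\Ac$ be a $C^*$-algebra with a nondegenerate embedding
$\Kc(\Hc)\subseteq M(\Ac)$. Assume that every irreducible representation of $\Ac$
is irreducible on $\Kc(\Hc)$. Then $\Ac\simeq\Cc_0(\widehat\Ac,\Kc(\Hc))$, and for
every $u\in M(\Ac)$ the function $[\pi]\mapsto\Tr\pi(pup)$ is continuous
on~$\widehat\Ac$.
\end{lemma}

\begin{proof}
Choose matrix units $(e_{kl})$ for $\Kc(\Hc)$ with $e_{11}=p$, and put
$p_n:=e_{11}+\cdots+e_{nn}$. The formula $a\otimes e_{kl}\mapsto e_{k1}ae_{1l}$
defines compatible $*$-isomorphisms $p\Ac p\otimes M_n(\CC)\to p_n\Ac p_n$. By
nondegeneracy the union of their ranges is dense, so
$\Ac\simeq p\Ac p\otimes\Kc(\Hc)$, with $\Kc(\Hc)$ corresponding to
$1\otimes\Kc(\Hc)$.

The irreducible representations of this tensor product are the $\rho\otimes\id$
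with $\rho$ irreducible, and the hypothesis says that every such $\rho$ is
one-dimensional. Hence $p\Ac p$ is commutative, with spectrum $\widehat\Ac$.
Finally, $pup$ is a multiplier of $p\Ac p\simeq\Cc_0(\widehat\Ac)$, that is, a
bounded continuous function, and its value at $[\pi]$ is $\Tr\pi(pup)$.
\end{proof}

\begin{lemma}\label{transl}
Let $\alpha$ be a continuous action of $\RR$ on $\Bc=\Cc_0(X,\Kc(\Hc))$, and let
$\RR$ act on $X=\widehat\Bc$ by $t\cdot[\rho]:=[\rho\circ\alpha_{-t}]$. Assume that
there is a continuous function $\tau\colon X\to\RR$ with $\tau(t\cdot x)=\tau(x)+t$
for all $t$ and $x$, and put $X_0:=\tau^{-1}(0)$. Then there is a $*$-isomorphism
$$\Bc\rtimes_\alpha\RR\simeq\Cc_0(X_0,\Kc(L^2(\RR,\Hc)))$$
under which evaluation at $x\in X_0$ is the representation induced from~$x$.
\end{lemma}

\begin{proof}
Let $\Bc_0:=\Cc_0(X_0,\Kc(\Hc))$. For $b\in\Bc$ consider the continuous function
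$$\Phi(b)\colon\RR\to\Bc_0,\qquad \Phi(b)(s):=\alpha_{-s}(b)\vert_{X_0}.$$
For $x\in X_0$, the representation $b\mapsto\Phi(b)(s)(x)$ is equivalent to
evaluation at $s\cdot x$, and $s\cdot X_0=\tau^{-1}(s)$. Therefore
$$\Vert\Phi(b)(s)\Vert=\sup_{\tau(x)=s}\Vert b(x)\Vert
\quad\text{and}\quad
\Phi((f\circ\tau)b)=f\,\Phi(b)\ \text{ for } f\in\Cc_0(\RR).$$
As $\tau$ is bounded on compact sets, the first formula shows that $\Phi$ is an
isometric $*$-morphism into $\Cc_0(\RR,\Bc_0)$. By the second, its range is a
$\Cc_0(\RR)$-submodule. For each $s$ the map $b\mapsto\Phi(b)(s)$ is onto $\Bc_0$,
so a partition of unity shows that $\Phi$ is onto.

Since $\Phi(\alpha_t(b))(s)=\Phi(b)(s-t)$, we obtain
$\Bc\rtimes_\alpha\RR\simeq(\Cc_0(\RR)\rtimes\RR)\otimes\Bc_0$. By the Stone--von
Neumann theorem \cite[Th.~4.24]{Wi07}, multiplications and translations identify
$\Cc_0(\RR)\rtimes\RR$ with $\Kc(L^2(\RR))$. In the resulting evaluation at $x$, the
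group $\RR$ acts on $L^2(\RR,\Hc)$ by translations and $b$ acts as multiplication by
$s\mapsto\alpha_{-s}(b)(x)$. This is the induced representation.
\end{proof}

\subsection{The Kirillov--Bernat map and subgroups of codimension one}
\label{Sub_KB}
For $\xi\in\gg^*$ let $\pg(\xi):=\sum_j\gg_j(\xi\vert_{\gg_j})$ be the Vergne
polarization. Let $\pi_\xi$ be the representation of $G$ induced from the character
$\exp y\mapsto\ee^{\ie\xi(y)}$ of $P(\xi):=\exp\pg(\xi)$. We use two classical
theorems.
\begin{itemize}
\item Each $\pi_\xi$ is irreducible. The map
$\kappa=\kappa_G\colon\gg^*\to\widehat G$, $\xi\mapsto[\pi_\xi]$, is surjective, and
its fibres are the coadjoint orbits \cite[Ch.~IV and VI]{BCD72}.
\item The map $\kappa$ is continuous \cite{Pu68}.
\end{itemize}

Let $m\ge1$, $\nn:=\gg_{m-1}$ and $N:=\exp\nn$. Let $\theta\colon G\to\RR$ be the
homomorphism with differential $Z_m^*$; its kernel is $N$. The group $G$ acts on
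$\widehat N$ by conjugation, and this action factors through $\theta$. Directly from
the definitions, $\kappa_N$ is $G$-equivariant and
\begin{equation}\label{twist}
\pi_{\xi+sZ_m^*}\simeq\ee^{\ie s\theta}\otimes\pi_\xi\qquad(s\in\RR).
\end{equation}
Moreover, writing $\eta:=\xi\vert_\nn$, we have the familiar alternative
\begin{equation}\label{alt}
\pi_\xi\vert_N\simeq\pi_\eta\ \text{ if }\gg(\xi)\not\subseteq\nn,
\qquad
\pi_\xi\simeq\Ind_N^G\pi_\eta\ \text{ if }\gg(\xi)\subseteq\nn.
\end{equation}
Indeed, $\pg(\xi)=\pg(\eta)+\gg(\xi)$ and
$\gg(\xi)\cap\nn\subseteq\nn(\eta)\subseteq\pg(\eta)$. In the first case this gives
$G=NP(\xi)$ and $N\cap P(\xi)=P(\eta)$, and the equivalence is restriction of
functions to~$N$. In the second case $P(\xi)=P(\eta)$, and we induce in stages.

\section{Continuous normal forms for coadjoint orbits}\label{Sect_normal}

The purpose of this section is to supply the function $\tau$ required in
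Lemma~\ref{transl}.

\subsection{Layers defined by rank conditions}
For $\xi\in\gg^*$ and $0\le i\le m$, let $S_i(\xi)$ be the stabilizer in $G$ of
$\xi\vert_{\gg_i}\in\gg_i^*$. Its Lie algebra is
$$\sg_i=\sg_i(\xi):=\{y\in\gg\mid\xi([y,\gg_i])=0\}.$$
Thus $\sg_0=\gg$, $\sg_m=\gg(\xi)$, and $\sg_i$ is the kernel of the functional
$$\beta_i\colon\sg_{i-1}\to\RR,\qquad\beta_i(y):=\xi([y,Z_i]).$$

\begin{definition}\label{layer}
For $1\le i\le m$ let
$\nu_i=\nu_i(\xi):=\min\{j\mid\sg_{i-1}\cap\gg_j\not\subseteq\sg_i\}$, where
$\min\emptyset:=\infty$, and put
$$D(\xi):=\{i\mid\nu_i<\infty\text{ and }
\sg_{i-1}\cap\gg_{\nu_i}\not\subseteq\Ker\lambda_i\}.$$
A \emph{layer} is a nonempty level set of the map
$\xi\mapsto(\nu_1(\xi),\dots,\nu_m(\xi),D(\xi))$.
\end{definition}

We check in Lemma~\ref{same} that these are exactly the ultrafine layers.

\begin{remark}\label{basic}
There are finitely many layers, and each layer $\Omega$ has the following
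properties.
\begin{enumerate}[{\rm(i)}]
\item\label{basic1} It is $G$-invariant, because $\sg_i(g\xi)=\Ad(g)\sg_i(\xi)$.
\item\label{basic2} It is locally closed, and the spaces $\sg_i(\xi)\cap\gg_j$ have
constant dimension and vary continuously on it. Indeed,
$$\dim(\sg_i\cap\gg_j)=j-\#\{l\le i\mid\nu_l\le j\},$$
so $\Omega$ is defined by prescribing the dimensions of the spaces $\sg_i\cap\gg_j$,
and then those of the spaces $\sg_{i-1}\cap\gg_{\nu_i}\cap\Ker\lambda_i$. All of
these are kernels of matrices depending continuously on~$\xi$.
\item\label{basic3} Whether $\xi\in\Omega$ depends only on $\xi\vert_\nn$, because
$[\gg,\gg]\subseteq\nn$. Moreover, the set $\{\xi\vert_\nn\mid\xi\in\Omega\}$ lies in
a single layer of $\nn^*$, because $\sg_i(\xi\vert_\nn)=\sg_i(\xi)\cap\nn$ for $i<m$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{dil}
Assume $j:=\nu_i(\xi)<\infty$, and let $v\in\sg_{i-1}\cap\gg_j$ satisfy
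$\beta_i(v)=1$. Then
$$i\in D(\xi)\iff\lambda_i(v)\ne0\iff\sg_{i-1}\cap\Ker\lambda_i=\sg_i.$$
\end{lemma}

\begin{proof}
The ideal $\hg:=\sg_{i-1}\cap\gg_{j-1}$ of $\sg_{i-1}$ is contained in $\sg_i$, and
$\sg_{i-1}\cap\gg_j=\hg\oplus\RR v$. For $y\in\sg_i$ the Jacobi identity gives
\begin{equation}\label{jac}
\beta_i([v,y])=\lambda_i(y)\beta_i(v)-\lambda_i(v)\beta_i(y)=\lambda_i(y).
\end{equation}
Taking $y\in\hg$ we get $\lambda_i\vert_\hg=0$, which proves the first equivalence.
If $\lambda_i(v)\ne0$, then
$[v,\sg_i]\subseteq\sg_{i-1}\cap\gg_j\cap\Ker\lambda_i=\hg$. By \eqref{jac},
$\lambda_i$ then vanishes on the hyperplane $\sg_i$ of $\sg_{i-1}$, so
$\sg_{i-1}\cap\Ker\lambda_i=\sg_i$. The converse holds because $v\notin\sg_i$.
\end{proof}

\subsection{Normalizing one coordinate at a time}

\begin{proposition}\label{normal}
Let $\Omega$ be a layer and $0\le i\le m$. Then $S_i(\xi)$ is connected for every
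$\xi\in\Omega$, and there is a continuous map $c_i\colon\Omega\to G$ such that
$(c_i(\xi)\xi)\vert_{\gg_i}$ depends only on the $G$-orbit of $\xi\vert_{\gg_i}$.
\end{proposition}

\begin{proof}
We take $c_0:=1$ and proceed by induction on $i$. Let $\xi\in\Omega$. The connected
group $S_{i-1}(\xi)$ acts on the line of all extensions of $\xi\vert_{\gg_{i-1}}$ to
$\gg_i$. We identify this line with $\RR$ by evaluation at $Z_i$. Let
$O(\xi)\subseteq\RR$ be the orbit of $z_0:=\xi(Z_i)$. The vector field generated by
$y\in\sg_{i-1}$ is
\begin{equation}\label{field}
z\mapsto-\beta_i(y)-\lambda_i(y)(z-z_0).
\end{equation}
If $\nu_i<\infty$, let $v$ be the shortest vector in $\sg_{i-1}\cap\gg_{\nu_i}$ with
$\beta_i(v)=1$, for a fixed Euclidean norm on $\gg$. It depends continuously on
$\xi$ by Remark~\ref{basic}\eqref{basic2}. We define $h(\xi)\in S_{i-1}(\xi)$ in
three cases, using Lemma~\ref{dil} in the last two.
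\begin{itemize}
\item If $\nu_i=\infty$, then $\beta_i=0$, so $O(\xi)=\{z_0\}$. We put $h(\xi):=1$.
\item If $\nu_i<\infty$ and $i\notin D(\xi)$, then $v$ generates the constant field
$-1$. Hence $O(\xi)=\RR$, and $h(\xi):=\exp(z_0v)$ moves $z_0$ to $0$.
\item If $i\in D(\xi)$, then $\lambda_i=a\beta_i$ on $\sg_{i-1}$, with
$a:=\lambda_i(v)\ne0$. The field \eqref{field} becomes $-a\beta_i(y)(z-z_*)$, where
$z_*:=z_0-1/a$. Hence $O(\xi)$ is an open half-line with endpoint $z_*$, and
$h(\xi):=\exp(-a^{-1}\log\vert a\vert\;v)$ moves $z_0$ to $z_*+\vert a\vert/a$, the
point of $O(\xi)$ at distance $1$ from the endpoint.
\end{itemize}
The same case occurs for all $\xi\in\Omega$, so $h$ is continuous. In each case the
point $h(\xi)z_0$ is determined by the set $O(\xi)$. Also,
$S_{i-1}(\xi)/S_i(\xi)\simeq O(\xi)$ is simply connected, so $S_i(\xi)$ is connected.

Now put $\xi':=c_{i-1}(\xi)\xi$ and $c_i(\xi):=h(\xi')c_{i-1}(\xi)$. Suppose that
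$\xi_1,\xi_2\in\Omega$ have $G$-conjugate restrictions to $\gg_i$. Then $\xi_1'$ and
$\xi_2'$ agree on $\gg_{i-1}$, so any element of $G$ carrying $\xi_1'\vert_{\gg_i}$
to $\xi_2'\vert_{\gg_i}$ belongs to $S_{i-1}(\xi_1')$. Thus $O(\xi_1')=O(\xi_2')$,
and therefore $h(\xi_1')\xi_1'$ and $h(\xi_2')\xi_2'$ agree on~$\gg_i$.
\end{proof}

\section{Main results}\label{Sect_main}

We first recall the ultrafine layering, in the form used in
\cite[Def.~4.2 and 4.6]{BB25}, and compare it with Definition~\ref{layer}. The
comparison only serves to state Theorem~\ref{main} in its original form.

\begin{definition}\label{ultra}
For $\xi\in\gg^*$ let $\perp$ denote orthogonality for the form
$B(y,y'):=\xi([y,y'])$. Put $\pg^0:=\gg$ and, as long as
$\pg^{k-1}\not\perp\pg^{k-1}$,
\begin{align*}
i_k&:=\min\{i\mid\gg_i\cap\pg^{k-1}\not\perp\pg^{k-1}\},\\
\pg^k&:=(\gg_{i_k}\cap\pg^{k-1})^\perp\cap\pg^{k-1},\\
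j_k&:=\min\{j\mid\gg_j\cap\pg^{k-1}\not\subseteq\pg^k\}.
\end{align*}
Set $\mathbf j:=(j_1,j_2,\dots)$ and
$$e:=\{j\mid\gg_j\not\subseteq\gg_{j-1}+\gg(\xi)\},\qquad
\mathbf t:=\{k\mid\pg^{k-1}\cap\Ker\lambda_{i_k}=\pg^k\}.$$
The \emph{ultrafine layers of $\gg^*$} are the nonempty level sets of
$\xi\mapsto(e,\mathbf j,\mathbf t)$. Their images under $\kappa$ are the
\emph{ultrafine layers of $\widehat G$}.
\end{definition}

\begin{remark}
In \cite[Def.~4.6]{BB25} the constancy of $(e,\mathbf j)$ on a layer is implicit in
the indexing of the partition. It would not be enough to fix $\mathbf t$ and the
numbers $\dim\gg_j(\xi\vert_{\gg_j})$. For the algebra with nonzero brackets
$[Z_3,Z_1]=Z_1$ and $[Z_3,Z_2]=-Z_2$, these data are the same for all the
two-dimensional orbits, which form a non-Hausdorff space.
\end{remark}

\begin{lemma}\label{same}
The ultrafine layers of $\gg^*$ are the layers of Definition~\ref{layer}.
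\end{lemma}

\begin{proof}
Fix $\xi$. There is a basis $y_l\in\gg_l\setminus\gg_{l-1}$ in which each vector is
orthogonal to all but at most one of the others. To find it, start from $y_l=Z_l$.
If $B\ne0$, take the least $i$ with $B(y_i,\cdot)\ne0$ and the least $j$ with
$B(y_i,y_j)\ne0$, and replace every other $y_l$ by
$$y_l-\frac{B(y_l,y_j)}{B(y_i,y_j)}\,y_i-\frac{B(y_i,y_l)}{B(y_i,y_j)}\,y_j.$$
This vector is orthogonal to $y_i$ and $y_j$, and it lies in
$\gg_l\setminus\gg_{l-1}$ by the minimality of $i$ and $j$. Then repeat with the
remaining $m-2$ vectors.

Call $l$ and $l'$ \emph{partners} if $B(y_l,y_{l'})\ne0$. By induction on $k$, the
pairs $i_k<j_k$ are the pairs of partners, listed so that $i_1<i_2<\cdots$, and
$$\pg^k=\spa\{y_l\mid l\ne j_1,\dots,j_k\}.$$
The set $e$ consists of the indices having a partner. On the other hand,
$$\sg_i=\spa\{y_l\mid l\text{ has no partner}\le i\},$$
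so $\nu_i$ is the partner of $i$, or $\infty$ if there is none. Hence
$(e,\mathbf j)$ and $(\nu_1,\dots,\nu_m)$ determine each other.

It remains to show that $D(\xi)=\{i_k\mid k\in\mathbf t\}$. Recall that $\lambda_i$
vanishes on $\gg_{i-1}$. If $i=j_k$, then $\nu_i<i$, so $i\notin D(\xi)$. If
$i=i_k$, the two formulas above give $\pg^{k-1}=\sg_{i-1}\oplus W$ and
$\pg^k=\sg_i\oplus W$, where
$W:=\spa\{y_{i_l}\mid j_l<i\}\subseteq\Ker\lambda_i$. So $k\in\mathbf t$ if and only
if $\sg_{i-1}\cap\Ker\lambda_i=\sg_i$, which means $i\in D(\xi)$ by Lemma~\ref{dil}.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a completely solvable Lie group, let $\Omega\subseteq\gg^*$ be an
ultrafine layer for any flag \eqref{JH}, and put $\Gamma:=\kappa(\Omega)$.
\begin{enumerate}[{\rm(i)}]
\item\label{main1} The set $\Gamma$ is locally closed in $\widehat G$.
\item\label{main2} There is a separable Hilbert space $\Hc$ such that every
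subquotient $\Sc$ of $C^*(G)$ with $\widehat\Sc\subseteq\Gamma$ is $*$-isomorphic to
$\Cc_0(\widehat\Sc,\Kc(\Hc))$. In particular, $\Sc$ has continuous trace.
\item\label{main3} There is a continuous map $\sigma\colon\Gamma\to\Omega$ with
$\kappa\circ\sigma=\id_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{solv}
If $G$ is a completely solvable Lie group, then $C^*(G)$ is a solvable
$C^*$-algebra.
\end{corollary}

\begin{remark}
Assertion \eqref{main2} is \cite[Th.~4.10]{BB25}. Assertions \eqref{main1} and
\eqref{main3} are known from Currey's work (see \cite{Cu88}, \cite{Cu92a} and
\cite{Cu92b}). We prove them along with \eqref{main2} because the induction needs
them.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
In \eqref{main2} it suffices to treat $\widehat\Sc=\Gamma$. We argue by induction on
$m$, the case $m=0$ being trivial. Let $m\ge1$, and keep the notation of
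Subsection~\ref{Sub_KB}.

By Lemma~\ref{same} and Remark~\ref{basic}, $\Omega$ is the full preimage of a
locally closed $G$-invariant set $\Omega'\subseteq\nn^*$ which lies in one layer of
$\nn^*$. Apply the induction hypothesis to that layer, and denote its section by
$\sigma_N$. Then
$$X:=\kappa_N(\Omega')=\sigma_N^{-1}(\Omega')$$
is a locally closed $G$-invariant subset of $\widehat N$, and the subquotient $\Bc$
of $C^*(N)$ with spectrum $X$ can be identified with $\Cc_0(X,\Kc(\Hc'))$ for some
separable $\Hc'$. Extending $\sigma_N(x)$ by zero on $Z_m$, we obtain a continuous map
$$\sigma_0\colon X\to\Omega,\qquad\kappa_N(\sigma_0(x)\vert_\nn)=x.$$

We have $C^*(G)=C^*(N)\rtimes_\alpha\RR$, where $\alpha_t$ is conjugation by
$\exp(tZ_m)$ \cite[Prop.~3.11]{Wi07}. Write $\Bc=\Jc_U/\Jc_V$, with the invariant
open sets $V:=\widehat N\setminus\overline X$ and $U:=V\cup X$. Crossed products
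preserve short exact sequences \cite[Prop.~3.19]{Wi07}, so
$$\Ac:=\Bc\rtimes_\alpha\RR=(\Jc_U\rtimes_\alpha\RR)/(\Jc_V\rtimes_\alpha\RR)$$
is a subquotient of $C^*(G)$. Its spectrum consists of the classes $[\pi_\xi]$ for
which $\pi_\xi\vert_N$ annihilates $\Jc_V$ but not $\Jc_U$. By \eqref{alt},
$\pi_\xi\vert_N$ is either $\pi_{\xi\vert_\nn}$ or the direct integral of its
conjugates, so $\pi_\xi\vert_N$ and $\pi_{\xi\vert_\nn}$ annihilate the same
invariant ideals. Therefore
$$\widehat\Ac=\{\kappa(\xi)\mid\kappa_N(\xi\vert_\nn)\in X\}=\Gamma,$$
which proves \eqref{main1}. Since $\dim\sg_m$ and $\dim(\sg_m\cap\nn)$ are constant
on $\Omega$, one of the following two cases occurs.

\emph{Case 1: $\gg(\xi)\subseteq\nn$ for all $\xi\in\Omega$.}
Then $\sg_{m-1}(\xi)\subseteq\nn$, since a vector $y\in\sg_{m-1}(\xi)\setminus\nn$
would satisfy $\xi([y,\nn+\RR y])=0$ and so lie in $\gg(\xi)$. The stabilizer
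$S_{m-1}(\xi)$ of $\xi\vert_\nn$ is connected by Proposition~\ref{normal}, hence it
lies in $N$. Thus $\RR=G/N$ acts freely on $X$.

Define the continuous function
$$\tau\colon X\to\RR,\qquad\tau(x):=-\theta(c_{m-1}(\sigma_0(x))).$$
By Proposition~\ref{normal} and the equivariance of $\kappa_N$, the point
$(-\tau(x))\cdot x$ depends only on the orbit of $x$. As the action is free, this
gives $\tau(t\cdot x)=\tau(x)+t$. Lemma~\ref{transl} now yields
$\Ac\simeq\Cc_0(X_0,\Kc(L^2(\RR,\Hc')))$. By \eqref{alt}, the corresponding
homeomorphism $X_0\to\Gamma$ is $x\mapsto\Ind_N^Gx=\kappa(\sigma_0(x))$. This proves
\eqref{main2}, and composing the inverse homeomorphism with $\sigma_0$ proves
\eqref{main3}.

\emph{Case 2: $\gg(\xi)\not\subseteq\nn$ for all $\xi\in\Omega$.}
By \eqref{alt}, every $\gamma\in\Gamma$ restricts on $N$ to a point $r(\gamma)\in X$,
so it restricts on $\Bc$ to evaluation at that point. In particular, $\gamma$ is
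irreducible on the constant functions
$$\Kc(\Hc')\subseteq M(\Bc)\subseteq M(\Ac),$$
and both inclusions are nondegenerate. Lemma~\ref{corner} gives
$\Ac\simeq\Cc_0(\Gamma,\Kc(\Hc'))$, which proves \eqref{main2}.

For \eqref{main3}, fix a rank-one projection $p\in\Kc(\Hc')$. The last assertion of
Lemma~\ref{corner}, applied to $u=fp\in\Bc$, shows that $f\circ r$ is continuous for
every $f\in\Cc_0(X)$. Hence $r$ is continuous. The coadjoint orbit of $\gamma$
contains an extension of $\sigma_N(r(\gamma))$. Choose one, and write it as
$$\sigma(\gamma)=\sigma_0(r(\gamma))+s(\gamma)Z_m^*.$$
We have to show that $s\colon\Gamma\to\RR$ is continuous.

Since $\kappa$ is continuous, so is the map
$\gamma\mapsto\gamma^0:=\kappa(\sigma_0(r(\gamma)))\in\Gamma$. Let $u_t\in M(\Ac)$ be
the unitary given by $\exp(tZ_m)$, and put $F_t(\gamma):=\Tr\gamma(pu_tp)$. Each
$F_t$ is continuous by Lemma~\ref{corner}, and \eqref{twist} gives
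$$F_t(\gamma)=\ee^{\ie ts(\gamma)}F_t(\gamma^0).$$
Let $\gamma_n\to\gamma$ in the second countable space $\Gamma$, and put
$d_n:=s(\gamma_n)-s(\gamma)$. The matrix coefficient $t\mapsto F_t(\gamma^0)$ is
continuous and equals $1$ at $t=0$, so it has no zero on some interval
$[-\delta,\delta]$. It follows that $\ee^{\ie td_n}\to1$ for every $t$ in this
interval. Averaging over $t$, dominated convergence gives
$\sin(\delta d_n)/(\delta d_n)\to1$ (the quotient being $1$ when $d_n=0$). Hence
$d_n\to0$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{solv}]
By Theorem~\ref{main}\eqref{main1}, each of the finitely many ultrafine layers of
$\widehat G$ is a difference of two open sets. Together with $\emptyset$ and
$\widehat G$, these open sets generate a finite lattice $\mathcal L$ under union and
intersection. Choose a maximal chain
$$\emptyset=U_0\subsetneqq U_1\subsetneqq\cdots\subsetneqq U_n=\widehat G$$
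in $\mathcal L$. For $U\in\mathcal L$, maximality forces $U_{k-1}\cup(U\cap U_k)$ to
be $U_{k-1}$ or $U_k$. So $U_k\setminus U_{k-1}$ is either disjoint from $U$ or
contained in $U$, and therefore it lies in a single ultrafine layer. By
Theorem~\ref{main}\eqref{main2}, the ideals
$\Jc_{U_0}\subseteq\cdots\subseteq\Jc_{U_n}$ form a composition series of $C^*(G)$
with
$\Jc_{U_k}/\Jc_{U_{k-1}}\simeq\Cc_0(U_k\setminus U_{k-1},\Kc(\Hc_k))$
for suitable separable Hilbert spaces~$\Hc_k$.
\end{proof}

\end{document}
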